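# A short proof that degree-three Euclidean spanning trees are within a factor 1.5125 of the minimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Ismailescu and Kim proved that every finite set in a Euclidean space of any dimension has a spanning tree of maximum degree three whose length is at most 1.514 times that of a minimum spanning tree. We give a short, self-contained proof with the slightly smaller constant 121/80 = 1.5125. It uses one random path, one weighted Cauchy–Schwarz estimate, and one elementary inequality in two integers.

## 1. Introduction

Let $V$ be a finite set in a Euclidean space of arbitrary dimension. Write $\mathrm{MST}(V)$ for the least length of a spanning tree of $V$, and $\mathrm{MST}_3(V)$ for the least length of one with maximum degree at most three.

Khuller, Raghavachari and Young [3] bounded the ratio $\mathrm{MST}_3/\mathrm{MST}$ by $5/3$. Chan [1] improved this to $2\sqrt6/3$, Zbarsky [6] to $1.559$, and Han, Ismailescu and Kim [2] to $1.514$, the best previous bound. Zbarsky also showed that the ratio can exceed $1.447$.

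Throughout, let
$$C=\frac{121}{80}=1.5125 .$$

**Theorem 1.** *Every finite set $V$ in any Euclidean space satisfies $\mathrm{MST}_3(V)\le C\cdot\mathrm{MST}(V)$.*

As in the papers above, this follows from a statement about paths. Points are labelled and may coincide, and a path *through* a list of points visits each label exactly once.

**Theorem 2.** *For any points $a_1,\dots,a_m$ in a Euclidean space, some path from the origin through $a_1,\dots,a_m$ has length at most $C\sum_i|a_i|$.*

The points $\pm1$ on a line show that the constant in Theorem 2 cannot be below $3/2$. That value is conjectured to be the truth (see [6]); we do not prove this.

*Proof that Theorem 2 implies Theorem 1* (from [3]). Root a minimum spanning tree. For each vertex $v$, replace the edges from $v$ to its children by a path from $v$ through its children, using Theorem 2 with origin $v$. The new graph is connected and has at most $|V|-1$ edges, so it is a tree. Its length is at most $C\cdot\mathrm{MST}(V)$. Each vertex meets at most two edges of its parent's path and at most one edge of its own. ∎

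**What is new.** Like [2] and [6], we remove a block of outermost points, traverse the remaining points by induction, and then traverse the block in a random order. In those papers the path ends at one of the two outermost points, each with probability $1/2$. The proof in [2] then uses eight regions of radius profiles, six path distributions, eight weight vectors and 29 numerical comparisons. It also needs a strengthened induction hypothesis, a normalization lemma and a separate treatment of $m\le10$.

We let the radii determine the distribution of the endpoint. After a suitable scaling,

> the path ends at $a_i$ with probability $\max(0,\,1-1/|a_i|)$.

The other points of the block come in uniformly random order. With this choice, the large radii enter the estimate only through their number and their sum. One computation therefore handles blocks of every size, and Theorem 2 is its own induction hypothesis.

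Sections 2 and 3 contain the whole proof. The appendix, which is not needed for Theorems 1 and 2, recovers the two-endpoint statement of [2] as well.

## 2. Two lemmas

In both lemmas, $a_0,\dots,a_n$ are points of a Euclidean space, and sums over $i<l$ range over $0\le i<l\le n$.

**Lemma 3.** *Let $n\ge2$ and $c_0=0$, and let $c_1,\dots,c_n\in[0,1]$ satisfy $\sum_{i=1}^n(1-c_i)=1$. Form a path from $a_0$ through $a_1,\dots,a_n$ by putting $a_i$ last with probability $1-c_i$ and ordering the other $n-1$ points uniformly at random. Its expected length is*
$$\frac1{n-1}\sum_{i<l}(c_i+c_l)\,|a_i-a_l| .$$

*Proof.* Condition on the last point. Two given points are consecutive with probability $r/(n-1)$, where $r\in\{0,1,2\}$ is the number of them that are interior to the path. Now average over the last point, noting that $a_i$ is interior with probability $c_i$. ∎

The case $c_1=c_2=\frac12$ is Zbarsky's distribution [6]. The next lemma is due to Young [5].

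**Lemma 4.** *Given $w_{il}\ge0$ and $x_0,\dots,x_n>0$, put*
$$X=\sum_i x_i,\qquad Q=\sum_i x_i|a_i|^2,\qquad W=\sum_{i<l}\frac{w_{il}^2}{x_ix_l}.$$
*Then*
$$\sum_{i<l}w_{il}|a_i-a_l|\le\sqrt{XQW}\le\tfrac35XQ+\tfrac5{12}W .$$

*Proof.* We have $\sum_{i<l}x_ix_l|a_i-a_l|^2=XQ-\left|\sum_i x_ia_i\right|^2\le XQ$, so the first inequality follows from Cauchy–Schwarz. The second is AM–GM, since $\frac35\cdot\frac5{12}=\frac14$. ∎

## 3. Proof of Theorem 2

We use induction on $m$. Write $d_i=|a_i|$. Points at the origin can be visited first at no cost, so assume $d_1\ge\dots\ge d_m>0$. The cases $m\le1$ are trivial. For $m=2$, the path $0,a_2,a_1$ has length at most $d_1+2d_2\le\frac32(d_1+d_2)$. Now let $m\ge3$.

### Step 1. The block and the random path

As $\tau$ goes from $0$ to $d_1$, the sum $\sum_i\max(0,1-\tau/d_i)$ goes continuously from $m$ to $0$. So it equals $1$ for some $\tau>0$. Scale the configuration so that $\tau=1$. The numbers
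$$c_i=\min(1,1/d_i)$$
then satisfy $\sum_{i=1}^m(1-c_i)=1$. Each term of this sum is less than $1$, so $d_1\ge d_2>1$. (Capped proportional probabilities of this kind are familiar in survey sampling [4].)

Let
$$n=\max\bigl(3,\ \#\{i:d_i\ge\tfrac12\}\bigr).$$
By induction, some path from the origin through $a_{n+1},\dots,a_m$ has length at most $C\sum_{i>n}d_i$. Call its endpoint $a_0$, with $a_0=0$ if $n=m$. Then $|a_0|\le\min(d_n,\frac12)$.

Put $c_0=0$. Since $c_i=1$ for $i>n$, we can continue from $a_0$ through $a_1,\dots,a_n$ by the random path of Lemma 3. It therefore suffices to prove
$$T:=\sum_{0\le i<l\le n}(c_i+c_l)|a_i-a_l|\ \le\ C(n-1)\sum_{i=1}^n d_i. \tag{1}$$

### Step 2. Rounding the radii

Keep the $c_i$ fixed and multiply some of the points by a common factor $s\ge0$. The left side of (1) is convex in $s$ and the right side is affine. So (1) holds on an interval of values of $s$ once it holds at both ends. We use this twice.

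First suppose $d_n<\frac12$. Then $n=3$, $c_3=1$ and $1/d_1+1/d_2=1$, and the last equation gives $d_1+d_2\ge4$. Multiply $a_0$ and $a_3$ by $s\in[0,1/(2d_3)]$. At $s=0$, inequality (1) holds because
$$T=|a_1-a_2|+d_1+d_2+4\le3(d_1+d_2).$$
At the other end, $d_3=\frac12$ and $|a_0|\le\frac12$. So we may assume in all cases that $d_n\ge\frac12\ge|a_0|$.

Next, a point with $\frac12<d_i<1$ may be moved along its ray to radius $\frac12$ or to radius $1$. At both ends the relation $c_i=\min(1,1/d_i)$ still holds. Doing this one point at a time, we may assume that each of $a_1,\dots,a_n$ is either *large* ($d_i\ge1$ and $c_i=1/d_i$) or *small* ($d_i=\frac12$ and $c_i=1$).

### Step 3. The estimate

Let there be $h+1$ large points and $j$ small points. Then $h\ge1$ and $h+j=n-1\ge2$. Let $B$ be the sum of the large radii. The condition $\sum_{i=1}^n(1-c_i)=1$ and Cauchy–Schwarz give
$$\sum_{\text{large}}\frac1{d_i}=h,\qquad B\ge\frac{(h+1)^2}{h}=h+2+\frac1h. \tag{2}$$

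Apply Lemma 4 with $w_{il}=c_i+c_l$. Take $x_i=1/d_i$ for large points, $x_i=\frac43$ for small points, and $x_0=\frac12$. Then
$$X=h+\tfrac43j+\tfrac12,\qquad Q\le B+\tfrac13j+\tfrac18 .$$
By the first part of (2), $W$ is the sum of the last column of this table.

| Pair | $w_{il}^2/(x_ix_l)$ | Total over such pairs |
|---|---|---|
| large, large | $d_i/d_l+d_l/d_i+2$ | $Bh+h^2-1$ |
| large, small | $\frac34(d_i+2+1/d_i)$ | $\frac34j(B+3h+2)$ |
| small, small | $\frac94$ | $\frac98j(j-1)$ |
| large, $a_0$ | $2/d_i$ | $2h$ |
| small, $a_0$ | $\frac32$ | $\frac32j$ |

Let $\Delta$ be the right side of (1) minus the left side. Lemma 4 gives
$$\begin{aligned}
480\Delta&\ge726(h+j)\bigl(B+\tfrac j2\bigr)-288XQ-200W\\
&\ge(238h+192j-144)B-200h^2-436h+182+j(10j-183h-471).
\end{aligned}$$
The coefficient of $B$ is positive, so (2) yields
$$480\Delta\ \ge\ \underbrace{38h^2-104h+132-\frac{144}h}_{P}\ +\ j\,\underbrace{\Bigl(9h+\frac{192}h+10j-87\Bigr)}_{R}.$$

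By AM–GM, $9h+192/h\ge2\sqrt{1728}>80$. Hence $R>0$ when $j\ge1$, and so $jR\ge0$ always.

- If $h\ge3$, then $P>0$, since $38h^2>104h$ and $132>144/h$.
- If $h=2$, then $P=4$.
- If $h=1$, then $P=-78$. In this case $j\ge1$, so $jR\ge124$.

Thus $\Delta>0$. This proves (1), and with it Theorems 2 and 1. ∎

## Appendix. Two prescribed endpoints

The induction in [2] runs on the following statement. We did not need it, but it follows from Theorem 2 by treating one more block.

**Proposition 5** ([2, Theorem 1.2]). *Let $m\ge2$, $d_i=|a_i|$ and $d_1\ge\dots\ge d_m$. There are two paths from the origin through $a_1,\dots,a_m$, ending at $a_1$ and $a_2$ respectively, whose mean length is at most $1.514\sum_i d_i$.*

*Proof.* It suffices to bound the expected length of a random path that ends at each of $a_1,a_2$ with probability $\frac12$. Put $d_i=0$ for $i>m$.

In such a path, $a_1$ and $a_2$ have expected degree $\frac32$. Moving either of them outward by $\delta$ therefore adds at most $\frac32\delta$ to the expected length. So, as in [2, 6], we may assume $d_1=d_2=d_3$. If this common value is $0$, there is nothing to prove. Otherwise scale it to $1$.

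For the $n\ge3$ chosen below, first traverse $a_{n+1},\dots,a_m$ by Theorem 2, arriving at a point $a_0$ with $|a_0|\le d_{n+1}$. We need a random continuation with expected length $E\le1.514\sum_{i=1}^n d_i$.

In cases (i) and (ii) we use Lemma 3 with $c_1=c_2=\frac12$ and $c_3=\dots=c_n=1$. Suppose that $|a_0|\le t$, and that $a_3,\dots,a_n$ consist of $g$ points of radius $1$ and $j$ points of radius $t$. In Lemma 4 take $w_{il}=c_i+c_l$ and $x_0=x_1=x_2=\frac57$. Give the $g$ points weight $x_i=1$ and the $j$ points weight $x_i=\frac32$. Then
$$X=\tfrac{15}7+g+\tfrac32j,\qquad Q\le\tfrac{10}7+g+t^2\bigl(\tfrac57+\tfrac32j\bigr),$$
$$W=2.94+7.7\bigl(g+\tfrac23j\bigr)+2g(g-1)+\tfrac83gj+\tfrac89j(j-1).$$

**(i) $d_4\le0.23$.** Take $n=3$, $g=1$, $j=0$ and $t=0.23$. Then $(2E)^2\le XQW<82.5<(6\cdot1.514)^2$, as required.

**(ii) $d_4\ge0.4$.** Take $t=0.4$ and $n=\#\{i:d_i\ge t\}$. By convexity, as in Step 2, we may assume that $d_4,\dots,d_n\in\{t,1\}$. Then $g\ge1$ and $g+j\ge2$. Expanding, and rounding each coefficient down, gives
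$$\begin{aligned}
&1000\Bigl[1.514(1+g+j)(2+g+0.4j)-\tfrac35XQ-\tfrac5{12}W\Bigr]\\
&\qquad\ge80g^2-36gj+19j^2-45g+167j-181\\
&\qquad=18(g-j)^2+(62g^2-45g)+(j^2+167j)-181.
\end{aligned}$$
If $j\ge1$, this is at least $17+168-181>0$. If $j=0$, then $g\ge2$ and it is at least $49$. Lemmas 3 and 4 now give the required bound.

**(iii) $0.23<d_4<0.4$.** Take $n=4$ and $t=d_4$. Use the index orders $(0,4,3,1,2)$, $(0,1,4,3,2)$ and $(0,3,1,4,2)$ with probabilities $0.3$, $0.4$ and $0.3$. Independently, swap the indices $1$ and $2$ with probability $\frac12$. The edge probabilities are those of the four-point distribution in [2]:
$$w_{01}=w_{02}=0.2,\quad w_{03}=w_{04}=w_{12}=0.3,\quad w_{13}=w_{23}=w_{14}=w_{24}=0.5,\quad w_{34}=0.7.$$
In Lemma 4 take $(x_0,\dots,x_4)=(1.1,\,1,\,1,\,1.4,\,2.5)$. Then $X=7$, $Q\le3.4+3.6t^2$ and $W<0.9511$, so
$$E^2\le6.658\,(3.4+3.6t^2)\le1.514^2(3+t)^2 .$$
In the last inequality, the left side minus the right side is convex in $t$, so it suffices to check the endpoints. The two sides are separated by $23.91$ at $t=0.23$, and by $26.48$ at $t=0.4$. ∎
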